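# MISO Networks with Imperfect CSIT: The Degrees of Freedom of Almost Every Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal Degrees of Freedom (DoF) of the $K$-cell multiple-input-single-output (MISO) interference channel are unknown when every interference link has its own quality of channel state information at the transmitter (CSIT). We determine the DoF region explicitly, up to a factor polylogarithmic in $K$, for almost every CSIT quality topology. The qualities may be drawn independently from any distribution. The inner bound comes from a scheme in which each transmitter unicasts its future interference to the users that will suffer it. The outer bound holds for all codes and combines aligned image sets with polymatroid theory. For uniformly distributed qualities, the Topological Rate-Splitting (TRS) of Hao and Clerckx achieves a sum DoF of $O(\log^2K)$, whereas the optimum lies between $c\sqrt{K/\log K}$ and $C\sqrt K$. This gap is nearly the largest possible, since on no topology can any scheme outperform TRS by more than a factor $2\sqrt K$.

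## I. Introduction

Coordinated beamforming removes inter-cell interference only to the precision with which the transmitters know the channels. When the CSIT error decays as $\mathrm{SNR}^{-a}$, zero-forcing beamforming (ZFBF) protects a fraction $a$ of the power levels. Rate-splitting (RS) fills the remaining levels with a common message [2]. In the MISO broadcast channel, RS attains the optimal sum DoF [3] and the whole DoF region [4].

In a $K$-cell interference channel (IC), each cross link has its own quality. Hao and Clerckx [1] formulated this problem and proposed TRS, which superposes layers of common messages decoded by groups of users. TRS contains ZFBF with power control and RS, and extends hierarchical RS [5]. They left the optimal DoF region and sum DoF open for lack of an outer bound.

The available converses address special structures. They cover symmetric networks [6] and certain networks with qualities in $\{0,1\}$, where the problem becomes topological interference management [7]–[9]. To our knowledge, the order of growth of the optimal DoF was unknown even for a table of uniformly random qualities. This paper answers that question, up to logarithmic factors, for every distribution of the qualities. The contributions are the following.

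*1) Interference pre-delivery:* TRS uses the antennas of a transmitter to hide its signal from other cells. They can also be used to send different parts of its message to many other cells at once. Those cells later cancel these parts at full power, however poor the CSIT is. The resulting scheme needs only ZFBF, Gaussian codes and local CSIT.

*2) Outer bounds for arbitrary topologies:* We prove two explicit bounds. The first says that the optimal sum DoF never exceeds $2\sqrt{Kd_{\rm ZF}}$, where $d_{\rm ZF}$ is the sum DoF of ZFBF with power control. The second depends on how densely the poorly known links fill the quality table.

*3) DoF region of almost every topology:* Let the qualities be independent with distribution function $F$, and define
$$\Psi(m)=\max_{w}\ \min\left\{mw,\ \min_{\theta\le w}\left[\frac{w}{F(\theta)}+\sqrt{\frac{mw\theta}{F(\theta)}}\right]\right\},\tag{1}$$
where $w$ and $\theta$ range over the dyadic levels specified in Section II-B. Up to polylogarithmic factors, the sum DoF is $\Psi(K)$. Up to such factors, a DoF tuple is achievable if and only if its $m$-th largest entry is at most $\Psi(m)/m$ for every $m$ (Theorem 1).

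*4) When TRS suffices:* If $F(\theta)$ is of order $\theta^\gamma$, the optimal sum DoF grows with exponent $\gamma/(1+\gamma)$ for $\gamma\le1$, exponent $1/2$ for $1\le\gamma\le2$, and exponent $1-1/\gamma$ for $\gamma\ge2$. TRS has the optimal exponent exactly when $\gamma\ge2$.

Several ingredients have precedents. Repeating a symbol so that an unintended user can cancel it appears in [8] and [10]. The collision estimate in the converse is the aligned image sets method of Davoodi and Jafar [3]. The selection of a dominant scale in that estimate resembles the dimension profiles of [11]. Matroids were used for linear schemes without CSIT in [12], and worst-case ratios between schemes were studied in [13].

Section II gives the model and Section III the benchmarks. Section IV presents the scheme and Section V the outer bounds. Section VI treats random topologies, and Section VII concludes.

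*Notations:* $\mathcal K=\{1,\dots,K\}$ with $K\ge2$, and $(x)^+=\max(x,0)$. The letters $c$ and $C$ denote positive constants, which are absolute unless stated otherwise. We set $1/0=\infty$. For a set function $g$, we write $g(A\mid T)=g(A\cup T)-g(T)$.

## II. System Model

### A. $K$-cell Interference Channel

As in [1], transmitter $j$ has $K$ antennas, average power $P$, and one message intended for single-antenna user $j$. The messages are independent. User $k$ receives
$$y_k(t)=\sum_{j\in\mathcal K}\mathbf h_{kj}^H(t)\,\mathbf s_j(t)+n_k(t).$$
The noise samples and channel entries are $\mathcal{CN}(0,1)$, independent across links and time.

The DoF region $\mathcal D$ consists of the limits of $(R_1,\dots,R_K)/\log P$ along achievable rate tuples as $P\to\infty$. The optimal sum DoF is $d_\Sigma=\max_{\mathbf d\in\mathcal D}\sum_kd_k$.

### B. CSIT Quality Topology

For $k\ne j$, we write $\mathbf h_{kj}=\hat{\mathbf h}_{kj}+\tilde{\mathbf h}_{kj}$. The estimate and the error are independent, with i.i.d. circularly symmetric Gaussian entries of variances $1-P^{-a_{kj}}$ and $P^{-a_{kj}}$. A unit precoder orthogonal to $\hat{\mathbf h}_{kj}$ therefore leaks power $P^{-a_{kj}}$. The table $\mathcal A=\{a_{kj}\}_{k\ne j}$, with entries in $[0,1]$, is the CSIT quality topology.

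In the inner bounds, each transmitter knows the current estimates of its outgoing cross links, and each user knows its own effective channels. The outer bounds hold even if all transmitters know all estimates and all direct channels in advance, and all users know all channels and estimates.

A *random topology* has independent entries with $F(\theta)=\Pr(a_{kj}\le\theta)$. It is drawn once and is known to all nodes. The distribution $F$ is arbitrary and may depend on $K$. In (1), $w$ and $\theta$ range over
$$\Theta=\{1,\,2^{-1},\dots,\,2^{-L}\},\qquad L=\lceil\log_24K\rceil .$$

## III. Preliminaries

### A. ZFBF with power control

If transmitter $j$ sends one zero-forced stream with power $P^{r_j}$, where $r_j\in[0,1]$, user $k$ achieves
$$\Big(r_k-\max_{j\ne k}(r_j-a_{kj})^+\Big)^+.\tag{2}$$
A silent transmitter has $r_j=0$. Let $d_{\rm ZF}$ be the maximum over $\mathbf r$ of the sum of (2).

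### B. Topological Rate-Splitting

TRS selects an active set $\mathcal S$, exponents $r_k$, and power levels $0=t_0<t_1<\dots<t_Q=1$. Its private messages obey (2). The common message of transmitter $j$ in layer $i$ is decoded by user $j$ and by every active user $k$ with $a_{kj}<t_i$. By [1, Proposition 2], the DoF $x_j$ of the messages in that layer satisfy
$$x_k+\sum_{j\in\mathcal S\setminus k:\ a_{kj}<t_i}x_j\le t_i-t_{i-1},\qquad k\in\mathcal S.\tag{3}$$
The constraint in [1] for the lowest common layer is stronger, so (3) is a relaxation. Let $d_{\rm TRS}$ be the largest sum DoF of TRS.

Let $\beta(\theta)$ be the greatest length of a sequence of distinct users $k_1,k_2,\dots$ such that $a_{k_ik_{i'}}>\theta$ whenever $i<i'$.

**Proposition 1.** *For every topology,* $\ d_{\rm ZF}\le d_{\rm TRS}\le5\int_0^1\beta(\theta)\,d\theta$.

*Proof:* See Appendix A. ∎

## IV. Interference Pre-Delivery

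### A. Toy Example

Consider two clusters of $R$ cells each. Links inside a cluster have quality $0$, and links between the clusters have quality $a\in(0,1)$. TRS serves both clusters in the lowest $a$ power levels and sends one common message above them. Its sum DoF is $1+a$ for every $R$.

Instead, split the message of transmitter $j$ into $R$ symbols $u_{jk}$ of one DoF each, one for every cell $k$ of the other cluster.

First, the transmitters take turns. Transmitter $j$ uses ZFBF with power $P^a$ to send $u_{jk}$ to user $k$, for all $R$ values of $k$ simultaneously. Each turn lasts $1/a$ slots.

Then each of the $R^2$ pairs $\{j,k\}$ from different clusters receives one slot, in which $u_{jk}$ and $u_{kj}$ are sent at full power. Each of the two users already knows its interference and subtracts it. The sum DoF is
$$\frac{2R^2}{R^2+2R/a},$$
which tends to $2$ as $R$ grows, for every $a>0$. For $a=1/2$ and $R=16$, it equals $1.6$, against $1.5$ for TRS.

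**Remark 1.** The gain comes from changing partners. A transmitter interferes with different users through different symbols, so it can pre-deliver all these symbols in parallel.

### B. Building the General Scheme

Define
$$\Delta(\theta)=1+\max_k|\{j\ne k:a_{kj}<\theta\}|.$$
Fix $w\in(0,1]$ and an integer $n\ge0$. Put
$$\theta_i=2^{-i}w,\qquad\Gamma=\sum_{i=1}^n2^i\Delta(\theta_{i-1}),\qquad p=\frac1{2(\Delta(\theta_n)+\sqrt\Gamma)}.$$
A link belongs to *class* $i\in\{1,\dots,n\}$ if $\theta_i\le a_{kj}<\theta_{i-1}$. Probabilities below denote time-sharing fractions.

*Data phase.* This phase has unit duration. Pick each cell independently with probability $p$. A picked cell $k$ is active unless some other picked cell $j$ has $a_{kj}<\theta_n$. Each cell is active with probability at least $p(1-p\Delta(\theta_n))\ge p/2$.

For each outcome, every active transmitter sends a separate sub-message with power $P^w$ and DoF $w$. Its precoder is orthogonal to the estimates of all its cross links. Links with $a_{kj}\ge w$ then leak at most at the noise level. An active user therefore decodes if it knows the sub-messages arriving over links of classes $1,\dots,n$. Two given cells are active together with probability at most $p^2$, so each such link requires the pre-delivery of at most $p^2w$ DoF.

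*Pre-delivery phase for class $i$.* Switch each transmitter on independently with probability $q=1/\Delta(\theta_{i-1})$. Transmitter $j$ serves user $k$ if their link has class $i$ and $j$ is the only transmitter switched on in
$$\{k\}\cup\{j'\ne k:a_{kj'}<\theta_{i-1}\}.$$
For each link of class $i$, this has probability at least $q(1-q)^{1/q-1}\ge q/e$.

Each stream has power of order $P^{\theta_i}$ and is zero-forced at all other served users, which $K$ antennas permit. Every link from a transmitter that is on to a served user is a cross link of quality at least $\theta_i$. Hence each stream carries $\theta_i$ DoF. A duration of
$$\frac{p^2w}{\theta_iq/e}=e\,p^2\,2^i\Delta(\theta_{i-1})$$
completes the pre-delivery for all links of class $i$.

The total duration is at most $1+ep^2\Gamma\le2$, and each user receives at least $pw/2$ DoF of its own message. This proves the following.

**Proposition 2.** *For every topology, every $w\in(0,1]$ and every $n\ge0$, all users can simultaneously achieve the DoF*
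$$\frac{w}{8\big(\Delta(\theta_n)+\sqrt\Gamma\big)}.\tag{4}$$

For $n=0$, the scheme is ZFBF with user scheduling.

## V. Outer Bounds

### A. Reduction to a Finite Problem

The converse first assigns to each user, in each slot, a power level called its *floor*. The interference below the floor is essentially uniform and hides the desired signal. All leakage above the floor must be decodable by that user. We then group the slots according to the floors of all users.

Fix an integer $J\ge1$. A *type* is a vector $\omega\in\{0,\dots,J\}^K$. A *tile* is a pair $(\omega,\ell)$ with $\ell\in\{0,\dots,J-1\}$. The tile $(\omega,\ell')$ is *above* $(\omega,\ell)$ if $\ell'>\ell$. A set of tiles is an *upper set* if it contains every tile above each of its members.

A distribution $\pi$ on types defines the measure $\mu(\omega,\ell)=\pi(\omega)/J$. Put
$$S_k^\nu=\{(\omega,\ell):\ell\ge\omega_k+\nu\},\qquad S_k=S_k^0,\qquad\nu_{kj}=\lceil Ja_{kj}\rceil .$$
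A *rank function* is a nondecreasing submodular set function that vanishes on the empty set.

**Lemma 1.** *For every $\mathbf d\in\mathcal D$ and every $J$, there are a distribution $\pi$ and rank functions $g_1,\dots,g_K\le\mu$ on the tiles such that, for all $k$:*

(a) $d_k\le g_k(S_k)+1/J$.

(b) $\sum_{j\ne k}g_j(S_k^{\nu_{kj}})\le1+1/J$.

(c) *For every integer $\nu\ge0$ and every set $T$ of tiles,*
$$\sum_{j\ne k:\ \nu_{kj}\le\nu}g_j(S_k^\nu\mid T)\le\mu(S_k^\nu\setminus T)+\frac{\nu+1}J .$$

(d) *If $z,z'\notin A$ and $z'$ is above $z$, then $g_k(A\cup\{z'\})\le g_k(A\cup\{z\})$.*

*Proof:* See Appendix B. ∎

The last term in (c) limits what can be pre-delivered over links of quality at most $\nu/J$.

We use two standard facts [14, Ch. 44]. For a rank function $g$, let $\mathcal P(g)=\{x\ge0:x(A)\le g(A)\text{ for all }A\}$.

- **(F1)** For every $A$, some $x\in\mathcal P(g)$ is supported on $A$ and has $x(A)=g(A)$.
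- **(F2)** For rank functions $g$ and $g'$, we have $\mathcal P(g+g')=\mathcal P(g)+\mathcal P(g')$.

### B. The Largest Gain over ZFBF

**Proposition 3.** *For every topology, $d_\Sigma\le2\sqrt{K\,d_{\rm ZF}}$. In particular, $d_\Sigma\le2\sqrt K\,d_{\rm TRS}$.*

*Proof:* Apply Lemma 1 to a tuple with sum $d_\Sigma$. By (F1), there are densities $x_j(z)\in[0,1]$, supported on $S_j$, such that $x_j\mu\in\mathcal P(g_j)$ has total mass $g_j(S_j)$. For a fixed type $\omega$, put
$$w_j=\frac1J\sum_\ell x_j(\omega,\ell),\qquad r_j=\frac{\omega_j}J+w_j\le1,$$
$$\delta_{kj}=\frac1J\sum_{\ell\ge\omega_k+\nu_{kj}}x_j(\omega,\ell),\qquad\eta_{kj}=\Big(r_j-\frac{\omega_k+\nu_{kj}}J\Big)^+ .$$
The mass of $x_j$ below level $\omega_k+\nu_{kj}$ is at most $(\omega_k+\nu_{kj}-\omega_j)^+/J$. Hence $\delta_{kj}\ge\min(w_j,\eta_{kj})$.

Pick each cell independently with probability $q$. Discard a picked cell $j$ if $\eta_{kj}\ge w_j$ for some other picked cell $k$. This loses $w_j\le\delta_{kj}$. Let the remaining cells use ZFBF with exponents $r_j$. Since
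$$(r_j-a_{kj})^+\le\frac{\omega_k}J+\eta_{kj}+\frac1J,$$
a remaining user $k$ achieves at least $w_k-\sum_j\eta_{kj}-1/J$. The sum is over the other remaining cells, for which $\eta_{kj}\le\delta_{kj}$.

Each ordered pair of picked cells is charged at most once. Taking expectations,
$$d_{\rm ZF}\ge q\sum_jw_j-q^2\sum_{k\ne j}\delta_{kj}-\frac KJ .$$
Average over $\pi$, use (a) and (b), and let $J\to\infty$. This gives $d_{\rm ZF}\ge qd_\Sigma-q^2K$. The choice $q=d_\Sigma/(2K)$ proves the first claim. The second follows from $d_{\rm TRS}\ge d_{\rm ZF}\ge1$. ∎

### C. A Multi-Level Bound

Call a topology *$(\theta,\phi,h)$-dense* if any $h$ users and any $h$ transmitters are joined by at least $\phi h^2$ cross links of quality at most $\theta$. Here $\phi>0$ and $h$ is a positive integer. The condition is vacuous when $h>K$.

**Proposition 4.** *Let $1=\theta_0>\theta_1>\dots>\theta_n\ge0$, and suppose that the topology is $(\theta_i,\phi_i,h_i)$-dense for $i=1,\dots,n$. Then, for every $\mathbf d\in\mathcal D$ and every set $\mathcal U$ of $m$ users,*
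$$\sum_{k\in\mathcal U}d_k\le m\theta_n+7\sum_{i=1}^n\left[\theta_{i-1}\Big(h_i+\frac{2n}{\phi_i}\Big)+\sqrt{\frac{m\,\theta_{i-1}\theta_i}{\phi_i}}\right].\tag{5}$$

*Proof:* See Appendix C. ∎

Step $i$ of the proof shrinks the band of usable power levels from depth $\theta_{i-1}$ to depth $\theta_i$. Lightly loaded tiles are charged for their content. Few users can listen far into a heavily loaded band, because they would have to decode too much leakage over poorly known links.

## VI. Random Topologies

### A. DoF Region and Sum DoF

Let $d_{(1)}\ge\dots\ge d_{(K)}$ be the sorted entries of $\mathbf d$, and define
$$\mathcal R=\Big\{\mathbf d\ge0:\ d_{(m)}\le\frac{\Psi(m)}m\ \text{ for }m=1,\dots,K\Big\}.$$

**Theorem 1.** *For every distribution $F$, with probability $1-O(K^{-2})$ over the topology,*
$$\frac c{\log^4K}\,\mathcal R\ \subseteq\ \mathcal D\ \subseteq\ C\log^2K\cdot\mathcal R$$
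*and*
$$\frac{c\,\Psi(K)}{\log K}\le d_\Sigma\le C\,\Psi(K)\log^2K .$$
*None of the constants depends on $F$.*

*Proof:* See Appendix D. ∎

For power laws, direct use of Propositions 2 and 4 removes most of the logarithms.

**Corollary 1.** *Suppose that $c_1\theta^\gamma\le F(\theta)\le c_2\theta^\gamma$ on $[0,1]$ for some $\gamma>0$. With probability $1-O(K^{-2})$, the following bounds hold up to constant factors depending only on $\gamma,c_1,c_2$.*

| Regime | $d_{\rm TRS}$ is at most | $d_\Sigma$ is at least | $d_\Sigma$ is at most |
|---|---|---|---|
| $0<\gamma<1$ | $\log K$ | $K^{\gamma/(1+\gamma)}$ | $K^{\gamma/(1+\gamma)}\log K$ |
| $\gamma=1$ | $\log^2K$ | $\sqrt{K/\log K}$ | $\sqrt K$ |
| $1<\gamma<2$ | $K^{1-1/\gamma}\log K$ | $\sqrt K$ | $\sqrt K$ |
| $\gamma\ge2$ | $K^{1-1/\gamma}\log K$ | $K^{1-1/\gamma}/\log K$ | $K^{1-1/\gamma}\log K$ |

*For $\gamma\ge2$, ZFBF achieves the lower bound.*

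*Proof:* See Appendix E. ∎

### B. Discussions

The exponents reflect three different bottlenecks. Suppose that $D$ cells transmit together at full power. Each user is active a fraction $D/K$ of the time and must learn about $D^2/K$ DoF of interference.

- For $1\le\gamma\le2$, the single receive antenna is the limit, which gives $D\approx\sqrt K$.
- For $\gamma<1$, very poorly known links are frequent, and pre-delivery over them takes most of the time.
- For $\gamma>2$, poorly known links are so rare that it is better to activate almost all cells at low power.

By Proposition 3, the ratio $d_\Sigma/d_{\rm TRS}$ never exceeds $2\sqrt K$. For uniform qualities it is at least $c\sqrt K/\log^{5/2}K$. Thus almost every topology in the cube $[0,1]^{K(K-1)}$ is within a polylogarithmic factor of the worst case for TRS.

**Remark 2.** Unless $\mathsf P=\mathsf{NP}$, no efficiently computable formula has the accuracy of Theorem 1 on all topologies. Given a graph with independence number $\alpha$, put $a_{kj}=0$ on its edges and $a_{kj}=1$ elsewhere. Then (2) gives $d_{\rm ZF}=\alpha$, so $\alpha\le d_\Sigma\le2\sqrt{K\alpha}$. An approximation of $d_\Sigma$ within a factor $K^{1/2-\varepsilon}$ therefore approximates $\alpha$ within a factor $2K^{1-\varepsilon}$. The latter is NP-hard for every fixed $\varepsilon>0$ [16].

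## VII. Conclusion

We have characterized the DoF region and the sum DoF of the $K$-cell MISO IC with imperfect CSIT, up to polylogarithmic factors, for almost every topology under any distribution of the qualities. For uniform qualities, pre-delivery of interference raises the sum DoF from polylogarithmic order to nearly $\sqrt K$, and no code exceeds order $\sqrt K$.

The exact DoF region of an individual topology is not determined here. For uniform qualities, a factor $\sqrt{\log K}$ separates the two bounds. The outer bounds use the independence of the CSIT errors over time, and their extension to long coherence times remains open.

## Appendix

### A. Proof of Proposition 1

TRS contains ZFBF, which gives the first inequality.

Order the users whose private DoF exceed $\theta$ by increasing $r_k$. If $k$ precedes $j$, then (2) gives $\theta<r_k-(r_j-a_{kj})\le a_{kj}$. There are thus at most $\beta(\theta)$ such users, and the private DoF sum to at most $\int_0^1\beta(\theta)\,d\theta$.

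In layer $i$, let $\xi_j=x_j/(t_i-t_{i-1})$. Pick each $j\in\mathcal S$ independently with probability $\xi_j/2$. Discard a picked $k$ if some other picked $j$ has $a_{kj}<t_i$. By (3), a picked user survives with probability at least $1/2$, so some outcome has at least $\frac14\sum_j\xi_j$ survivors.

All links among the survivors have quality at least $t_i$. Hence $\sum_j\xi_j\le4\beta(\theta)$ for every $\theta<t_i$, and
$$\sum_jx_j\le4\int_{t_{i-1}}^{t_i}\beta(\theta)\,d\theta .$$
Summing over the layers completes the proof. ∎

### B. Proof of Lemma 1

Consider a code of length $N$, and put $b=\lceil P^{1/(2J)}\rceil$. Write $[v]_\ell=\lfloor v/b^\ell\rfloor$, applied to every real and imaginary coordinate. For a sequence of levels $r=(r(t))$, write $[v]_r=([v(t)]_{r(t)})_t$. Constants in $O(N)$ depend only on $K$ and $J$.

We repeatedly use the following *counting bound*. If a complex number $v$ lies in a known disc of radius $\kappa b^{\ell'}$, then $[v]_\ell$ has
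$$O\big((1+\kappa)^2\,b^{2(\ell'-\ell)^+}\big)$$
possible values. In every application, $\kappa$ is a function of the channels with bounded second moment. Its contribution to the entropy is then $O(1)$ per slot.

*Step 1: Discretization.* We have $b^{-2\nu_{kj}}\le P^{-a_{kj}}$. By revealing an independent Gaussian part of each error to the transmitters, we may assume that the error variance is exactly $b^{-2\nu_{kj}}$.

Let $\mathcal E$ collect the estimates and direct channels, and let $\mathcal H$ consist of $\mathcal E$ and the errors. Given $\mathcal E$, the codewords are independent of each other and of the errors.

Write $\lfloor\mathbf s_j\rfloor=X_j+b^JO_j$, where both vectors have Gaussian-integer entries and the real coordinates of $X_j$ lie in $[0,b^J)$. Since $b^J\ge\sqrt P$, the power constraint bounds the time-averaged second moment of $O_j$. Hence the sequences $O_j$ have entropy $O(N)$. Define
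$$Z_k=\sum_{j\ne k}\mathbf h_{kj}^HX_j,\qquad Y_k=\mathbf h_{kk}^HX_k+Z_k .$$

The difference $y_k-[Y_k]_0-b^J\sum_j\mathbf h_{kj}^HO_j$ is the receiver noise plus a term of bounded power. It therefore conveys $O(N)$ bits. Given $X_k$ and $\mathcal H$, the sequence $[Y_k]_0$ determines $[Z_k]_0$ up to $O(N)$ bits. Fano's inequality gives
$$NR_k\le H([Y_k]_0\mid\mathcal H)-H([Z_k]_0\mid\mathcal H)+O(N).\tag{6}$$

*Step 2: Floors.* Fix $k$ and condition on $\mathcal E$. Let $X=(X_j)_{j\ne k}$, let $X'$ be an independent copy, and put $\hat Z=\sum_{j\ne k}\hat{\mathbf h}_{kj}^HX_j$. Primes denote quantities computed from $X'$.

For $\ell<J$, call $X$ and $X'$ *$\ell$-close* in slot $t$ if
$$|\hat Z(t)-\hat Z'(t)|\le b^\ell\quad\text{and}\quad\|X_j(t)-X_j'(t)\|\le b^{\ell+\nu_{kj}}\ \text{ for all }j\ne k .$$
Every pair is declared $J$-close.

Given $X$ and $X'$, the difference $Z_k(t)-Z_k'(t)$ is complex Gaussian. Its mean is $v=\hat Z(t)-\hat Z'(t)$ and its variance is
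$$s^2=\sum_{j\ne k}b^{-2\nu_{kj}}\|X_j(t)-X'_j(t)\|^2 .$$
The probability that its modulus is at most $2$ is at most $16/\max(|v|,s)^2$. Indeed, its density is at most $1/(\pi s^2)$ everywhere, and at most $4/(\pi|v|^2)$ on that disc when $|v|\ge4$.

If $\ell\ge1$ is the least level at which the pair is close, then $\max(|v|,s)>b^{\ell-1}$. So the probability that $[Z_k(t)]_0=[Z_k'(t)]_0$ is at most $16b^{-2(\ell-1)}$. The same bound is trivial for $\ell=0$.

Let $p_r(x)$ be the probability that $X'$ is $r(t)$-close to $x$ in every slot. The errors are independent over time, so
$$\Pr\big([Z_k']_0=[Z_k]_0\mid X=x,\mathcal E\big)\le16^N\sum_{r\in\{0,\dots,J\}^N}p_r(x)\,b^{-2\sum_t(r(t)-1)} .$$
Define the floor $r_k=r_k(x,\mathcal E)$ as a sequence that maximizes the summand.

We have $H([Z_k]_0\mid\mathcal H)=-\mathbb E\log\Pr([Z_k']_0=[Z_k]_0\mid X,\mathcal H)$. Jensen's inequality over the errors yields
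$$H([Z_k]_0\mid\mathcal H)\ge-\mathbb E\log p_{r_k}(X)+2\log b\cdot\mathbb E\sum_t(r_k(t)-1)-O(N).\tag{7}$$

Let $C_r(x)$ list $[\hat Z(t)]_{r(t)}$ and all $[X_j(t)]_{r(t)+\nu_{kj}}$ over the slots with $r(t)<J$. Let $q(r,\zeta)$ be the probability that $C_r(X')$ differs from $\zeta$ by at most one in each real coordinate. Then
$$p_r(x)\le q(r,C_r(x)),\qquad\sum_{r,\zeta}q(r,\zeta)\le(J+1)^N3^{2K^2N}.$$
Nonnegativity of relative entropy gives
$$-\mathbb E\log p_{r_k}(X)\ge H\big(r_k,C_{r_k}(X)\mid\mathcal E\big)-O(N).\tag{8}$$

Recall that $Z_k=\hat Z+\sum_{j\ne k}\tilde{\mathbf h}_{kj}^HX_j$, and that $b^{\nu_{kj}}\tilde{\mathbf h}_{kj}$ has unit-variance entries. By the counting bound, $(r_k,C_{r_k}(X),\mathcal H)$ determines $[Z_k]_{r_k}$ up to $O(N)$ bits. This includes the slots with $r_k(t)=J$, where the amplitude bound on $X$ suffices.

Let $\rho=(r_1,\dots,r_K)$, so that $H(\rho)=O(N)$. Put
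$$\bar H(\cdot)=\frac{H(\cdot\mid\mathcal H,\rho)}{2NJ\log b},\qquad\bar r_k=\frac1{NJ}\,\mathbb E\sum_tr_k(t),\qquad\Lambda_k=\big([X_j]_{r_k+\nu_{kj}}\big)_{j\ne k}.$$
Below, $o(1)$ tends to zero as $P\to\infty$, uniformly in $N$. Equations (7) and (8) give
$$\bar H([Z_k]_0)\ge\bar H([Z_k]_{r_k},\Lambda_k)+\bar r_k-\frac1J-o(1).\tag{9}$$
Since $\bar H([Z_k]_0)\le\bar H([Z_k]_{r_k})+\bar r_k$, it follows that
$$\bar H(\Lambda_k\mid[Z_k]_{r_k})\le\frac1J+o(1).\tag{10}$$

*Step 3: Grouping the slots.* The type of slot $t$ is $\rho(t)$. Let $\pi(\omega)$ be the expected fraction of slots of type $\omega$.

For a set $A$ of tiles, let $f_j(A)$ be the value of $\bar H$ on the collection of all $[X_j(t)]_\ell$ with $(\rho(t),\ell)\in A$. This is a rank function. It is unchanged when $A$ is enlarged to the smallest upper set containing it.

Let $U=\{(\omega,\ell):\ell\ge\sigma(\omega)\}$ be an upper set, and write $\sigma(t)=\sigma(\rho(t))$. Given $[Z_k]_{r_k}$ and $[X_k]_\sigma$, the counting bound applies to $Y_k(t)$ with $\ell'=\max(r_k(t),\sigma(t))$. Hence
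$$\bar H([Y_k]_0)\le\bar H([Z_k]_{r_k})+f_k(U)+\bar r_k+\mu(S_k\setminus U)+o(1).\tag{11}$$

Similarly, given $([X_j]_\sigma)_{j\ne k}$, the normalized entropy of $[Z_k]_{r_k}$ is at most $\mu(S_k\setminus U)+o(1)$. With (10), this gives
$$\bar H\big(\Lambda_k\mid([X_j]_\sigma)_{j\ne k}\big)\le\mu(S_k\setminus U)+\frac1J+o(1).\tag{12}$$

The $X_j$ are independent given $\mathcal H$. After further conditioning on $\rho$, the sum of their entropies exceeds their joint entropy by at most $H(\rho)$. By data processing, the same holds for functions of the individual $X_j$. Thus the left side of (12) is at least $\sum_{j\ne k}f_j(S_k^{\nu_{kj}}\mid U)-o(1)$.

The values of $\pi$ and $f_j$ are finite in number and bounded. Pass to a sequence of codes approaching $\mathbf d$, with $P\to\infty$, along which they converge. From (6), (9), (11) and (12), the limits satisfy, for every upper set $U$,
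$$d_k\le f_k(U)+\mu(S_k\setminus U)+\frac1J,\tag{13}$$
$$\sum_{j\ne k}f_j(S_k^{\nu_{kj}}\mid U)\le\mu(S_k\setminus U)+\frac1J.\tag{14}$$

*Step 4: Truncation.* Define
$$g_j(A)=\min_{U\text{ upper}}\big[f_j(U)+\mu(A\setminus U)\big].$$
This function is nondecreasing and satisfies $0\le g_j\le\min(\mu,f_j)$. It is submodular: if $U$ and $U'$ are minimizers for $A$ and $A'$, use $U\cup U'$ for $A\cup A'$ and $U\cap U'$ for $A\cap A'$.

Property (d) follows from the definition, (a) from (13), and (b) from (14) with $U=\emptyset$.

For (c), let $S=S_k^\nu$ and $\mathcal B=\{j\ne k:\nu_{kj}\le\nu\}$. We may assume that $\mathcal B$ is nonempty. Since $S$ is an upper set, $g_j(S\cap T)$ has a minimizer $U_j\subseteq S$. Put $U=\bigcap_{j\in\mathcal B}U_j$. For $j\in\mathcal B$,
$$g_j(S\mid T)\le g_j(S)-g_j(S\cap T)\le f_j(S)-f_j(U)-\mu\big((S\cap T)\setminus U_j\big).$$
On the other hand, (14) gives
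$$\sum_{j\in\mathcal B}\big[f_j(S)-f_j(U)\big]\le\mu(S\setminus U)+\frac{\nu+1}J\le\mu(S\setminus T)+\sum_{j\in\mathcal B}\mu\big((S\cap T)\setminus U_j\big)+\frac{\nu+1}J .$$
Summing the first inequality over $\mathcal B$ and applying the second proves (c). ∎

### C. Proof of Proposition 4

Apply Lemma 1 and keep only the users and transmitters in $\mathcal U$. Property (c) remains valid because its terms are nonnegative. Put
$$G=\sum_{j\in\mathcal U}g_j,\qquad\nu_i=\lceil J\theta_i\rceil,\qquad\bar\theta_i=\frac{\nu_i+1}J,$$
$$\lambda_i=h_i+\frac{2n}{\phi_i}+\sqrt{\frac{m\bar\theta_i}{\phi_i\bar\theta_{i-1}}},\qquad B_i=\lambda_i\bar\theta_{i-1}.$$

We construct upper sets $\emptyset=T_0\subseteq T_1\subseteq\dots\subseteq T_n$. Write $T_i=\{(\omega,\ell):\ell\ge\tau_i(\omega)\}$ with $\tau_i(\omega)\in\{0,\dots,J\}$, and define
$$W_i=\{(\omega,\ell):\ell\ge\tau_i(\omega)-\nu_i\},\qquad u_i=\sum_{k\in\mathcal U}\mu(S_k\setminus W_i)=\sum_{k\in\mathcal U}\mu(S_k^{\nu_i}\setminus T_i).$$
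The two sums agree because both sets contain $(\tau_i(\omega)-\nu_i-\omega_k)^+$ tiles of type $\omega$. Note that $\mu(W_i\setminus T_i)\le\bar\theta_i$. The set $W_0$ contains all tiles, so $u_0=0$.

*Step 1: Removing the lightly loaded tiles.* Among the sets with $T_{i-1}\subseteq T\subseteq W_{i-1}$, let $T_i$ be a maximizer of $\lambda_i\mu(T)-G(T)$ that is maximal under inclusion. This is the principal-partition construction for submodular functions [15]. Comparison with $T_{i-1}$ gives
$$G(T_i)-G(T_{i-1})\le B_i.\tag{15}$$

We check that $T_i$ is an upper set. Suppose that $z\in T_i$ and that $z'\notin T_i$ is above $z$. Then $z\notin T_{i-1}$ and $z'\in W_{i-1}$. With $A=T_i\setminus\{z\}$, submodularity, property (d) and optimality give
$$G(\{z'\}\mid T_i)\le G(\{z'\}\mid A)\le G(\{z\}\mid A)\le\lambda_i\mu(z)=\lambda_i\mu(z').$$
So $T_i\cup\{z'\}$ is also a maximizer, which contradicts maximality.

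*Step 2: Few users listen to the other tiles.* Let $V=W_{i-1}\setminus T_i$. Optimality gives $G(A\mid T_i)\ge\lambda_i\mu(A)$ for every $A\subseteq V$. By (F2), there are densities $x_j$ on the tiles of $V$ of positive measure such that
$$\sum_{j\in\mathcal U}x_j(z)=\lambda_i,\qquad x_j\mu\in\mathcal P\big(g_j(\cdot\mid T_i)\big).$$
They lie in $[0,1]$ because $g_j\le\mu$.

Let $\mathcal L(z)=\{k\in\mathcal U:z\in S_k^{\nu_i}\}$ and $v=\sum_{z\in V}\mu(z)|\mathcal L(z)|$. Splitting $S_k^{\nu_i}\setminus T_i$ into its parts inside and outside $W_{i-1}$ gives
$$u_i\le v+u_{i-1}.\tag{16}$$

Suppose that $|\mathcal L(z)|\ge h_i$. Scale the vector $(x_j(z))_j$ and the indicator vector of $\mathcal L(z)$ so that each sums to $h_i$. Their entries remain in $[0,1]$, so each is a convex combination of indicator vectors of sets of size $h_i$. Density therefore implies
$$\sum_{k\in\mathcal L(z)}\ \sum_{j\in\mathcal U\setminus k:\ a_{kj}\le\theta_i}x_j(z)\ge\phi_i\lambda_i|\mathcal L(z)| .$$
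The tiles with $|\mathcal L(z)|<h_i$ contribute at most $h_i\bar\theta_{i-1}$ to $v$.

Sum property (c) over $k\in\mathcal U$, with $\nu=\nu_i$ and $T=T_i$. We obtain
$$\phi_i\lambda_i\big(v-h_i\bar\theta_{i-1}\big)\le u_i+m\bar\theta_i\le v+u_{i-1}+m\bar\theta_i .$$
Since $\phi_i\lambda_i\ge2n\ge2$, this yields
$$v\le2h_i\bar\theta_{i-1}+\frac{2(u_{i-1}+m\bar\theta_i)}{\phi_i\lambda_i}\le2B_i+\frac{u_{i-1}}n .$$
With (16), we get $u_i\le(1+1/n)u_{i-1}+2B_i$. Hence $u_n\le2e\sum_iB_i$.

*Step 3: Conclusion.* By property (a),
$$d_k-\frac1J\le g_k(T_n)+\mu(S_k\setminus T_n)\le g_k(T_n)+\bar\theta_n+\mu(S_k\setminus W_n).$$
Summing over $\mathcal U$ and using (15),
$$\sum_{k\in\mathcal U}d_k\le\frac mJ+m\bar\theta_n+(1+2e)\sum_iB_i .$$
Since $1+2e<7$, letting $J\to\infty$ proves (5). ∎

### D. Proof of Theorem 1

*Step 1: Typical topologies.* With probability $1-O(K^{-2})$, the following hold for all $\theta\in\Theta$.

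- **(E1)** Every user has at most $6(KF(\theta)+\ln K)$ incoming cross links of quality at most $\theta$.
- **(E2)** Every set of $s$ cells contains at most $6s(sF(\theta)+\ln K)$ such links.
- **(E3)** If $F(\theta)>0$, the topology is $(\theta,F(\theta)/4,h)$-dense with $h=\lceil64\ln K/F(\theta)\rceil$.
- **(E4)** $\beta(\theta)\le\lceil8\ln K/F(\theta)\rceil$.

A binomial variable exceeds $x$ with probability at most $2^{-x}$ when $x$ is at least six times its mean. For fixed $\theta$, (E1) therefore fails with probability at most $K^{-3}$, and (E2) with probability at most $\sum_{s\ge1}K^sK^{-4s}$.

For (E3), a given $h\times h$ subtable has at least $h^2/2$ cross links. By the Chernoff lower-tail bound, it violates the condition with probability at most $e^{-F(\theta)h^2/16}\le K^{-4h}$. There are at most $K^{2h}$ such subtables.

For (E4), a violating sequence of length $s=1+\lceil8\ln K/F(\theta)\rceil$ exists with probability at most $K^se^{-F(\theta)s(s-1)/2}\le K^{-3s}$.

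A union bound over the $L+1$ levels proves the claim. We assume (E1)–(E4) from now on.

*Step 2: Outer bound.* Take any decreasing chain in $\Theta$ with $\theta_0=1$ and $F(\theta_n)>0$. It has $n\le L$. Proposition 4 and (E3) give, for every set $\mathcal U$ of $m$ users,
$$\sum_{k\in\mathcal U}d_k\le m\theta_n+C\sum_{i=1}^n\left[\frac{\theta_{i-1}\log K}{F(\theta_i)}+\sqrt{\frac{m\,\theta_{i-1}\theta_i}{F(\theta_i)}}\right].\tag{17}$$

Build the chain greedily. Given $\theta_{i-1}$, stop if $m\theta_{i-1}\le2\Psi(m)$. Otherwise, put $w=\theta_{i-1}/2$. Taking $w=1$ in (1) shows that $\Psi(m)\ge1$, so $w>1/K$ and $w\in\Theta$. Since $mw>\Psi(m)$, definition (1) provides a level $\theta_i\le w$ with
$$\frac w{F(\theta_i)}+\sqrt{\frac{mw\theta_i}{F(\theta_i)}}\le\Psi(m).$$

Each bracket in (17) is then $O(\Psi(m)\log K)$, and $m\theta_n\le2\Psi(m)$. Thus any $m$ users have total DoF at most $C\Psi(m)\log^2K$. Applying this to the $m$ largest entries of $\mathbf d$ proves both outer bounds.

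*Step 3: A symmetric point.* Consider a subnetwork of at most $m$ cells whose degrees satisfy
$$\Delta(\theta)\le M\big(1+mF(\theta)\big)\quad\text{for all }\theta\in\Theta,\tag{18}$$
where $M\ge L$. We claim that each of its users can achieve $\Psi(m)/(56mM)$.

Let $w$ attain the maximum in (1), and put $p_0=\Psi(m)/(mw)\le1$. Call a level $\theta\le w$ *light* if $mF(\theta)\le2/p_0$.

If $\theta$ is not light, then $w/F(\theta)<\Psi(m)/2$. The square-root term in (1) is then at least $\Psi(m)/2$, so
$$2\le\frac2{p_0}<mF(\theta)\le\frac{4\theta}{wp_0^2}.\tag{19}$$
This forces $\theta>wp_0/2\ge1/(2K)$. In particular, $2^{-L}$ is light.

Let $\theta_n=2^{-n}w$ be the largest light level. By (18) and (19),
$$\Delta(\theta_n)\le\frac{3M}{p_0},\qquad2^i\Delta\big(2^{1-i}w\big)\le\frac{16M}{p_0^2}\quad(1\le i\le n).$$
Since $n\le L\le M$, we have $\sqrt\Gamma\le4M/p_0$. Proposition 2 gives each user $wp_0/(56M)$, which proves the claim.

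By (E1), the whole network satisfies (18) with $m=K$ and $M=O(\log K)$. This proves the lower bound on $d_\Sigma$.

*Step 4: Inner bound on the region.* Let $\mathcal U$ be a set of $m$ cells, and let $\mathcal U'\subseteq\mathcal U$. Apply (E2) and Markov's inequality at each level. At least half of the users of $\mathcal U'$ have, for every $\theta\in\Theta$, at most
$$12(L+1)\big(mF(\theta)+\ln K\big)$$
incoming links of quality at most $\theta$ from $\mathcal U'$.

Remove these users and repeat. This partitions $\mathcal U$ into $O(\log K)$ subnetworks that satisfy (18) with $M=O(\log^2K)$. By Step 3 and time sharing, every user of $\mathcal U$ can achieve $c\Psi(m)/(m\log^3K)$.

Now let $\mathbf d\in\mathcal R$. Share time equally among the sets formed by the users with the $m_i=\min(2^i,K)$ largest entries, for $0\le i\le\lceil\log_2K\rceil$. The user of rank $m$ belongs to such a set with $m\le m_i<2m$. Since $\Psi$ is nondecreasing,
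$$d_{(m)}\le\frac{\Psi(m)}m\le\frac{2\Psi(m_i)}{m_i}.$$
Hence $c\,\mathbf d/\log^4K$ is achievable. ∎

### E. Proof of Corollary 1

Assume (E1)–(E4). Constants now depend on $\gamma,c_1,c_2$, and all levels are rounded to $\Theta$. By (E1), $\Delta(\theta)=O(K\theta^\gamma+\log K)$.

Since $\beta$ is nonincreasing, Proposition 1 and (E4) give
$$d_{\rm TRS}=O\Big(1+\sum_{\theta\in\Theta}\theta\min\{K,\ \theta^{-\gamma}\log K\}\Big).$$
This yields the bounds on $d_{\rm TRS}$ in the table.

*Case $\gamma<1$.* Let $\theta_*=K^{-1/(1+\gamma)}$. In (4), take $w=1$ and $\theta_n=\theta_*$. Both $\Delta(\theta_n)$ and $\sqrt\Gamma$ are $O(K^{1/(1+\gamma)})$, which gives the lower bound. The chain $1>\theta_*$ in (17) gives the upper bound.

*Case $1\le\gamma<2$.* In (4), take $w=1$ and $\theta_n=K^{-1/(2\gamma)}$. Then $\Delta(\theta_n)=O(\sqrt K)$ and
$$\Gamma=O\Big(K\sum_{i=1}^n2^{-i(\gamma-1)}\Big).$$
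This is $O(K\log K)$ for $\gamma=1$ and $O(K)$ for $\gamma>1$, which gives the lower bounds.

In (17), use all dyadic levels down to $K^{-1/2}$. The result is
$$d_\Sigma=O\Big(\sqrt K+K^{(\gamma-1)/2}\log^2K+\sqrt K\sum_{i\ge1}2^{-i(2-\gamma)/2}\Big)=O(\sqrt K).$$

*Case $\gamma\ge2$.* In (4), take $n=0$ and $w=K^{-1/\gamma}$, so that $\Delta(w)=O(\log K)$. This scheme time-shares ZFBF configurations, so $d_{\rm ZF}\ge cK^{1-1/\gamma}/\log K$.

In (17), use all dyadic levels down to $K^{-1/\gamma}$. The first terms in the brackets form a geometric series with sum $O(K^{1-1/\gamma}\log K)$. Each of the $O(\log K)$ square-root terms is $O(K^{1-1/\gamma})$, as is $K\theta_n$. ∎
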